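# The q-partition algebra: a presentation, Gram determinants, and the exact range of semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halverson and Thiem showed that, over ℂ and for n ≥ 2r, the q-partition algebra Q_r(n,q) has the same matrix structure as the partition algebra. We determine exactly when this matrix structure occurs, for all n and r and over every commutative ring in which q is invertible. We also give generators and relations for Q_r(n,q), for all n and r. Both results come from a two-parameter algebra, for which we prove a closed formula for every Gram determinant. In characteristic zero, with q not a root of unity, this algebra is isomorphic to the partition algebra even at the non-semisimple parameters.

## 1. Introduction

Throughout, $R$ is a commutative ring, $q\in R^\times$, and $n,r\ge1$. For $m\in\mathbb Z$ put $[m]=(q^m-1)/(q-1)$, read as a Laurent polynomial. Over a field, $e$ is the least positive integer with $[e]=0$, or $\infty$ if there is none. Let $H_k$ be the Hecke algebra of $S_k$, with $(T_i-q)(T_i+1)=0$.

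Let $\Pi_r$ be the set of set partitions of $\underline r=\{1,\dots,r\}$. The $|\pi|$ blocks of $\pi\in\Pi_r$ are numbered in the order of their least elements. We write $S(r,k)$ for the Stirling numbers, $f^\mu$ for the number of standard tableaux of shape $\mu$, and $c(\square)$ for the content of a box.

For $0\le k\le n$ let
$$W_k=\mathrm{Sym}\{k+1,\dots,n\},\qquad \mathbf x_k=\sum_{w\in W_k}T_w,\qquad M_k=\mathbf x_kH_n,$$
and let $M_k=0$ for $k>n$. The *$q$-partition algebra* is
$$Q_r(n,q)=\operatorname{End}_{H_n}\Big(\bigoplus_{\pi\in\Pi_r}M_{|\pi|}\Big).$$
When $q$ is a prime power, this is the centralizer of $G=\mathrm{GL}_n(\mathbb F_q)$ on the module $\mathcal{IR}^r$ obtained from the trivial module by $r$ rounds of Harish-Chandra restriction and induction (Lemma 6.1).

### Previous results

Let $m_r^\nu$ be the multiplicity of the irreducible $S_n$-module $\nu$ in $(\mathbb C^n)^{\otimes r}$, and let $P_r(\delta)$ be the partition algebra.

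* Halverson and Thiem [HT] worked over $\mathbb C$ with $q$ a prime power. They proved $\dim\mathcal{IR}^r=\sum_kS(r,k)[n]\cdots[n-k+1]$, and $Q_r(n,q)\cong\prod_\nu\mathrm{Mat}_{m_r^\nu}(\mathbb C)\cong P_r(n)$ for $n\ge2r$. They deferred the problem of generators and relations to a sequel, which to my knowledge has not appeared.
* Thangavelu and Dipper [TD] gave the Hecke algebra description above over any ring, and proved base change and Schur–Weyl duality. They suggested that cellularity and a criterion for quasi-heredity should follow.
* Mori [Mo], following Deligne, interpolated the categories of $H_n$-modules to non-integral $n$. The existence of an interpolation is therefore not new here. Poulain d'Andecy and Zaimi [PZ] presented the one-boundary fused Hecke algebras, which correspond to the single corners $\operatorname{End}(M_k)$.
* For $q=1$ there is a presentation [HR], a cellular structure [X], a recursion for Gram determinants [E], and a description of the blocks [BDK]. For $q=1$ in characteristic zero, one also knows the semisimplicity criterion [MS], the non-semisimple structure [Mar], and a generator for the kernel of the action on tensor space [BH].

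### New results

The first theorem is the sharp form of the structure theorem of [HT].

**Theorem A.** *For all $n,r\ge1$ the following are equivalent.*

1. *$[m]\in R^\times$ for all $m$ with $\max(1,n-2r+2)\le m\le n$.*
2. *$Q_r(n,q)$ is a product of full matrix algebras over $R$.*
3. *$Q_r(n,q)\cong\prod_\nu\mathrm{Mat}_{m_r^\nu}(R)$.*

*Over a field they are also equivalent to the semisimplicity of $Q_r(n,q)$ and, if $q$ is a prime power, to the complete reducibility of the $G$-module $\mathcal{IR}^r$.*

Now fix $\delta\in R$ and put $\delta_m=q^{-m}(\delta-[m])$. Then $\delta_m-[c]=q^c\delta_{m+c}$, and $\delta_m=[n-m]$ if $\delta=[n]$. Let $\mathcal C$ be the $R$-linear category with objects $0,1,2,\dots$, generated by
$$T_i:k\to k\quad(1\le i<k),\qquad u_k:k-1\to k,\qquad d_k:k\to k-1,$$
subject to the following relations.

* **(R1)** The $T_i$ on the object $k$ satisfy the relations of $H_k$.
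* **(R2)** $d_kT_i=T_id_k$ and $T_iu_k=u_kT_i$ for $i\le k-2$.
* **(R3)** $d_{k-1}d_kT_{k-1}=q\,d_{k-1}d_k$ and $T_{k-1}u_ku_{k-1}=q\,u_ku_{k-1}$ for $k\ge2$.
* **(R4)** $d_ku_k=\delta_{k-1}$ for $k\ge1$.
* **(R5)** $d_kT_{k-1}u_k=u_{k-1}d_{k-1}-1$ for $k\ge2$.

Write $\mathcal C(k,l)$ for the morphisms $k\to l$, and define the algebra of matrices
$$\mathcal Q_r=\mathcal Q_r(q,\delta)=\bigoplus_{\pi,\rho\in\Pi_r}\mathcal C(|\rho|,|\pi|).$$
Let $(f)_{\pi\rho}$ be the matrix with the single entry $f$ in position $(\pi,\rho)$. For $|\pi|=|\rho|$ put $E_{\pi\rho}=(1)_{\pi\rho}$. For $1\le k\le r$ fix some $\pi_k$ with $k$ blocks, put $1_k=E_{\pi_k\pi_k}$, and identify $\mathcal C(k,l)$ with $1_l\mathcal Q_r1_k$. Let $p=u_1d_1$.

**Theorem B.**

(a) *$\mathcal Q_r$ is generated by the $E_{\pi\rho}$, by $p$, and by the generators of $\mathcal C$ between the objects $1,\dots,r$. Defining relations are:*

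* *the matrix unit relations for the $E_{\pi\rho}$, including $\sum_\pi E_{\pi\pi}=1$;*
* *$f=1_lf1_k$ for each of the other generators $f:k\to l$;*
* *the instances of (R1)–(R5) involving only the objects $1,\dots,r$;*
* *$p^2=\delta p$ and, if $r\ge2$,*
$$p=1_1+d_2T_1u_2,\qquad pd_2T_1=q\,pd_2,\qquad T_1u_2p=q\,u_2p.$$

(b) *$\mathcal Q_r$ has an $R$-basis $\{X_\xi:\xi\in\Pi_{2r}\}$, and $\mathcal Q_r(1,\delta)\cong P_r(\delta)$.*

(c) *There is a surjection $\mathcal Q_r(q,[n])\to Q_r(n,q)$ whose kernel has basis $\{X_\xi:|\xi|>n\}$. It is an isomorphism for $n\ge2r$. Otherwise the kernel is generated by one element: by $1_{n+1}+\dots+1_r$ if $n<r$, and by the element $X_{r,r,2r-n-1}$ given by the recursion (2.3) if $r\le n<2r$.*

(d) *For $r\ge2$, the algebra $\mathcal Q_r$ is also generated by $r+1$ explicit elements which at $q=1$ become the usual generators $s_1,\dots,s_{r-1},p_{3/2},p_r$ of $P_r(\delta)$.*

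Put $N_j=\sum_kS(r,k)\binom kj$. Let $g_\lambda$ be the Gram determinant of the Specht module $S^\lambda$ in the Murphy basis.

**Theorem C.**

(a) *$\mathcal Q_r$ is cellular, with cell modules $\Delta(\lambda)$ for $\lambda\vdash j$ and $0\le j\le r$. Up to a power of $q$, the Gram determinant of $\Delta(\lambda)$ is*
$$g_\lambda^{N_j}\prod_\mu\ \prod_{\square\in\mu/\lambda}\big(\delta-[j+c(\square)]\big)^{S(r,|\mu|)f^\mu},$$
*where $\mu$ runs over the partitions with $|\mu|\le r$ such that $\mu/\lambda$ is a horizontal strip.*

(b) *$\mathcal Q_r\cong\prod_{j=0}^r\mathrm{Mat}_{N_j}(H_j)$ if and only if $\prod_{m=0}^{2r-2}(\delta-[m])\in R^\times$.*

(c) *$\mathcal Q_r$ is a product of full matrix algebras over $R$ if and only if $[r]!\prod_{m=0}^{2r-2}(\delta-[m])\in R^\times$. Over a field this is also the criterion for semisimplicity.*

(d) *Over a field, the simple modules $L(\lambda)$ are indexed by the $e$-restricted $\lambda$ with $|\lambda|\le r$, omitting $\varnothing$ if $\delta=0$. The algebra is quasi-hereditary if and only if $e>r$ and $\delta\ne0$.*

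Over a field, call a box *$\lambda$-critical* if $\delta=[|\lambda|+c(\square)]$. Let $\lambda^+$ denote a partition of size at most $r$ obtained from $\lambda$ by adding one or more boxes to a single row, the last of them $\lambda$-critical.

**Theorem D.** *Let $R=K$ be a field, and suppose $e>r$. Then $\lambda^+$ is unique if it exists. The radical of the form on $\Delta(\lambda)$ is isomorphic to $L(\lambda^+)$ if $\lambda^+$ exists, and is zero otherwise. For fixed $K$ and $r$, the isomorphism class of $\mathcal Q_r(q,\delta)$ depends only on the set*
$$Z=\{m:0\le m\le2r-2,\ \delta=[m]\}.$$
*In particular, if $\operatorname{char}K=0$ and $q$ is not a root of unity, then $\mathcal Q_r(q,[m])\cong P_r(m)$ for every $m\in\mathbb Z$.*

The main new tool is the contraction formula of Proposition 4.2. We do not compute decomposition numbers when $e\le r$ and $Z\ne\varnothing$. Standard facts on double cosets, Specht modules and seminormal forms are taken from [Mat], and those on cellular algebras from [GL].

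## 2. Two bases

We omit subscripts that are determined by the context. The category $\mathcal C$ has an anti-involution $*$ which fixes each $T_i$ and exchanges $u$ and $d$. For $u^{m-k}:k\to m$, relations (R2) and (R3) give
$$hu^{m-k}=u^{m-k}h\quad(h\in H_k),\qquad T_wu^{m-k}=q^{\ell(w)}u^{m-k}\quad(w\in\mathrm{Sym}\{k+1,\dots,m\}).\tag{2.1}$$
A reference to (2.1) includes its image under $*$.

**Lemma 2.1.** *Let $\delta=[n]$. There is a functor $\Phi_n$ from $\mathcal C$ to right $H_n$-modules with $k\mapsto M_k$. For $k\le n$ it sends $T_i$ to left multiplication by $T_i$, sends $u_k$ to the inclusion $M_{k-1}\subseteq M_k$, and sends $d_k$ to left multiplication by*
$$c_k=1+T_k+T_{k+1}T_k+\dots+T_{n-1}\cdots T_k.$$

*Proof.* We have $\mathbf x_{k-1}=c_k\mathbf x_k=\mathbf x_kc_k^*$, and $H_k$ commutes with $\mathbf x_k$. So the maps are defined.

Let $k\le n$. Relations (R1) and (R2) are clear. Relation (R3) follows from $T_{k-1}\mathbf x_{k-2}=\mathbf x_{k-2}T_{k-1}=q\mathbf x_{k-2}$. Relation (R4) follows from $c_k\mathbf x_{k-1}=[n-k+1]\mathbf x_{k-1}$, and (R5) from $c_{k-1}=1+c_kT_{k-1}$.

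For $k>n$, the only relations between nonzero modules are (R4) and (R5) with $k=n+1$, and (R3) and (R2) are trivial. The first two hold because $\delta_n=0$ and $c_n=1$. ∎

Let $\sigma:\underline k\rightharpoonup\underline l$ be a partial injection of rank $j$, and put $m=m(\sigma)=k+l-j$. Extend $\sigma$ to $w_\sigma\in S_m$ as follows. Map the rest of $\underline k$ increasingly onto $\{l+1,\dots,m\}$, and map $\{k+1,\dots,m\}$ increasingly onto the rest of $\underline l$. Define
$$X_\sigma=d^{m-l}T_{w_\sigma}u^{m-k}\in\mathcal C(k,l).$$
Then $X_\sigma^*=X_{\sigma^{-1}}$. We write $X_{k,l,j}$ when $\sigma$ is the identity map of $\underline j$.

For $k,l\le n$, a permutation $w\in S_n$ restricts to a partial injection $\underline k\rightharpoonup\underline l$. This identifies $W_l\backslash S_n/W_k$ with the set of $\sigma$ satisfying $m(\sigma)\le n$. The shortest element of the double coset is $w_\sigma$, because $w_\sigma$ is increasing beyond $k$ and its inverse is increasing beyond $l$. By the Dipper–James basis theorem, $\operatorname{Hom}_{H_n}(M_k,M_l)$ is free on the maps
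$$\phi_\sigma:\mathbf x_k\mapsto\sum_{w\in W_lw_\sigma W_k}T_w\qquad(m(\sigma)\le n).$$

**Lemma 2.2.** *$\Phi_n(X_\sigma)=\phi_\sigma$ if $m(\sigma)\le n$, and $\Phi_n(X_\sigma)=0$ otherwise.*

*Proof.* Let $m=m(\sigma)$. If $m>n$, the map factors through $M_m=0$. Otherwise it sends $\mathbf x_k$ to $c_{l+1}\cdots c_mT_{w_\sigma}\mathbf x_k$. Here $c_{l+1}\cdots c_m=\sum_yT_y$, where $y$ runs over the shortest representatives of $W_l/W_m$. Since $W_l\cap w_\sigma W_kw_\sigma^{-1}=W_m$, each element of the double coset is uniquely $yw_\sigma z$ with $z\in W_k$, and the lengths add. ∎

Let $\mathcal D_{k,j}$ be the set of shortest representatives of $S_k/(S_j\times S_{k-j})$. Let $\mathcal I_j$ be the ideal of $\mathcal C$ spanned by the morphisms that factor through an object smaller than $j$.

**Proposition 2.3.** *The $X_\sigma$ form an $R$-basis of $\mathcal C(k,l)$. So do the elements*
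$$T_x\,u^{l-i}\,T_w\,d^{k-i}\,T_y^*\qquad(0\le i\le\min(k,l),\ x\in\mathcal D_{l,i},\ y\in\mathcal D_{k,i},\ w\in S_i).\tag{2.2}$$
*Those with $i<j$ span $\mathcal I_j(k,l)$. The full subcategory on $0,\dots,r$ is presented by the generators and relations involving only these objects.*

*Proof.* **The $X_\sigma$ span.** The span of the sets $d^aH_mu^b$ contains the identities, and it is stable under left multiplication by $d$ and the $T_i$. It is stable under left multiplication by $u$, by induction on $a$: use (2.1) when $a=0$, and $ud=1+dTu$ when $a>0$. So the elements $d^{m-l}T_wu^{m-k}$ with $w\in S_m$ span $\mathcal C(k,l)$.

Write $w=yw_\sigma z$ with lengths adding, where $y$ fixes $\underline l$ pointwise and $z$ fixes $\underline k$ pointwise. By (2.1) and (R4),
$$d^{m-l}T_wu^{m-k}=q^{\ell(y)+\ell(z)}\,\delta_{m(\sigma)}\cdots\delta_{m-1}\,X_\sigma .$$

**The $X_\sigma$ are independent.** By base change it suffices to treat the generic ring $\mathbb A=\mathbb Z[q^{\pm1},\delta]$. By Lemma 2.2, the coefficients of a linear relation vanish at $\delta=[n]$ for all large $n$. So they are zero.

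**The elements (2.2) span.** Put $Y_j(k,l)=\sum_{i\le\min(j,k,l)}H_lu^{l-i}d^{k-i}H_k$. By (2.1), this is spanned by the elements (2.2) with $i\le j$, and $Y_j$ is stable under left multiplication by $u$ and the Hecke generators.

We show $d\,Y_j(k,l)\subseteq Y_j(k,l-1)$ by induction on $l$. For a summand with $i=l$, use (2.1). For $i<l$, the decomposition $H_l=H_{l-1}+H_{l-1}T_{l-1}H_{l-1}$, together with (R4) and (R5), gives
$$d_lH_lu_l\subseteq H_{l-1}+H_{l-1}u_{l-1}d_{l-1}H_{l-1}.$$
(The second term is absent if $l=1$.) Now the inductive hypothesis applies.

So each $Y_j$ is a left ideal, and by $*$ it is two-sided. It contains the identities of $0,\dots,j$, so $Y_j=\mathcal I_{j+1}$. In particular the elements (2.2) span.

There are $\sum_i\binom ki\binom li\,i!$ elements (2.2). This is the number of partial injections, so they form a basis. For $k,l\le r$, the last spanning argument uses only objects at most $r$. Hence it also applies in the category defined by the truncated presentation. The natural functor from that category to $\mathcal C$ sends a spanning family to a basis, so it is fully faithful. ∎

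**Lemma 2.4.** *If $\sigma:\underline k\rightharpoonup\underline l$ has rank $j$, then $X_\sigma\in H_lX_{k,l,j}H_k$. Moreover $X_{k,j,j}=d^{k-j}$, and*
$$X_{k,l+1,j}=uX_{k,l,j}-\sum_{i=j+1}^k(T_l\cdots T_{j+1})\,X_{k,l+1,j+1}\,(T_{j+1}\cdots T_{i-1}).\tag{2.3}$$

*Proof.* The permutation defining $X_{k,l,j}$ is the shortest element of $(S_l\times S_{m-l})w_\sigma(S_k\times S_{m-k})$. So the first claim follows from (2.1). The second is the definition.

A $(W_l,W_k)$-double coset is a union of $(W_{l+1},W_k)$-double cosets. Hence $uX_\sigma=\sum X_{\sigma'}$ holds under $\Phi_n$ for all large $n$, where $\sigma':\underline k\rightharpoonup\underline{l+1}$ runs over the partial injections restricting to $\sigma$. As in the independence argument, it therefore holds over $\mathbb A$.

If $\sigma$ is the identity of $\underline j$, the $\sigma'$ are $\sigma$ itself and the maps $\sigma_i=\sigma\cup\{i\mapsto l+1\}$ for $j<i\le k$. Let $w$ be the permutation defining $X_{k,l+1,j+1}$. Then $w_{\sigma_i}=(s_l\cdots s_{j+1})\,w\,(s_{j+1}\cdots s_{i-1})$. This permutation has $(l-j)+(k-j-1)(l-j)+(i-j-1)$ inversions, so the lengths add. This gives (2.3). ∎

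## 3. Proof of Theorem B

**(a)** Start with the presentation on $0,\dots,r$ from Proposition 2.3. A word between nonzero objects visits $0$ only through the subword $u_1d_1=p$. Inside such a word, a relation with target $0$ has $u_1$ immediately to its left, and a relation with source $0$ has $d_1$ immediately to its right.

The relations involving $0$ are (R4) for $k=1$, and (R3) and (R5) for $k=2$. They become the four listed relations on $p$. This presents the full subcategory on $1,\dots,r$. Adjoining the matrix units replaces the object $k$ by $S(r,k)$ isomorphic copies, which gives $\mathcal Q_r$.

**(b)** Given $\pi,\rho\in\Pi_r$ and $\sigma:\underline{|\rho|}\rightharpoonup\underline{|\pi|}$, join block $i$ of $\rho$ to block $\sigma(i)$ of $\pi$. This gives a set partition $\xi$ of $2r$ points with $m(\sigma)$ blocks, and each $\xi$ arises exactly once. The elements $X_\xi=(X_\sigma)_{\pi\rho}$ form a basis by Proposition 2.3.

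Let $q=1$. Identify $\bigoplus_\pi M_{|\pi|}$ with $(R^n)^{\otimes r}$ by sending the coset $W_{|\pi|}w$ to the sequence with value $w^{-1}(i)$ on block $i$ of $\pi$. By Lemma 2.2, $X_\xi$ acts as the orbit basis element of $P_r(n)$ indexed by $\xi$ (see [HR, BH]). The structure constants of both bases lie in $\mathbb Z[\delta]$ and agree at all integers $\delta\ge2r$. So they are equal.

**(c)** Surjectivity and the basis of the kernel follow from Lemma 2.2. Let $n<2r$, and let $I$ be the ideal generated by the stated element. It is $*$-stable and lies in the kernel. Let $\sigma:\underline k\rightharpoonup\underline l$ have rank $j$, with $1\le k,l\le r$ and $m=m(\sigma)>n$. We show $X_\sigma\in I$ by induction on $m$.

* If $m\le r$, then $n<r$, and $X_\sigma$ factors through $1_m\in I$.
* Suppose $m=n+1>r$. The restriction $\tau:\underline r\rightharpoonup\underline r$ of $w_\sigma$ has rank $2r-m$, and $w_\tau=w_\sigma$. So $X_\sigma=d^{r-l}X_\tau u^{r-k}$, and $X_\tau\in I$ by Lemma 2.4.
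* Suppose $m>\max(r,n+1)$. Then $m\ge3$, so after applying $*$ we may assume $l\ge2$. Also $j<l$, since $m>k$. By (2.3) and its proof, $X_{k,l,j}$ lies in the ideal generated by basis elements $X_\tau$ between nonzero objects with $m(\tau)=m-1>n$. Hence $X_{k,l,j}\in I$, and $X_\sigma\in I$ by Lemma 2.4.

**(d)** Let $b$ be the sum of the $E_{\pi\pi}$ over those $\pi$ in which $1$ and $2$ share a block.

Put $t_i=\sum_\pi(f_\pi)_{s_i\pi,\pi}$. Here $f_\pi=T_j$ if $i$ and $i+1$ are the least elements of blocks $j$ and $j+1$ of $\pi$, and $f_\pi=1$ otherwise.

Let $v_\pi=u$ if $\{r\}$ is a block of $\pi$, and $v_\pi=1$ otherwise. Let $a(\pi)$ be the number of the block containing $r$. Put
$$\mathsf p=\sum q^{a(\pi)-1}(v_\pi v_\rho^*)_{\pi\rho},$$
summed over all $\pi,\rho$ with the same restriction to $\underline{r-1}$. Under the identification in (b), at $q=1$ the elements $t_i,b,\mathsf p$ become $s_i,p_{3/2},p_r$.

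Let $B$ be the subalgebra they generate. Since $(t_i^2-1)(t_i^2-q^2)=0$, it contains $t_i^{-1}$. Conjugation by $t_i$ sends $E_{\pi\pi}$ to $E_{s_i\pi,s_i\pi}$. So $B$ contains the analogue of $b$ for every pair of points, and hence every $E_{\pi\pi}$. It therefore contains each single matrix entry of $t_i$ and of $\mathsf p$.

This gives the matrix units for two kinds of move:

* exchanging $i$ and $i+1$, when they are not both least elements of blocks;
* moving $r$ from one block of $\pi|_{\underline{r-1}}$ to another.

These moves connect all partitions with $k$ blocks. Indeed, the first kind brings the least elements to positions $1,\dots,k$ and permutes the other positions freely, and the second kind then reassigns those positions. So $B$ contains all the $E_{\pi\rho}$. The entries of the $t_i$ and of $\mathsf p$ now supply every $T_j$, and $u_k,d_k$ for $2\le k\le r$. Finally $p=1_1+d_2T_1u_2$. ∎

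## 4. The contraction formula

Fix $j\ge0$ and put $U(k)=\mathcal C(j,k)/\mathcal I_j(j,k)$. Then $U(k)=0$ for $k<j$, and $U(j)=H_j$. For $k=j+a$, Proposition 2.3 shows that $U(k)$ is a free right $H_j$-module with basis $\{T_xu^a:x\in\mathcal D_{k,j}\}$. By (2.1), for any left $H_j$-module $V$,
$$U(k)\otimes_{H_j}V\cong\operatorname{Ind}_{H_j\otimes H_a}^{H_k}(V\boxtimes\mathrm{triv}).\tag{4.1}$$

For $k>j$, the map $u$ identifies $U(k-1)$ with the span of the basis vectors satisfying $k\notin x(\underline j)$. Let $\partial:U(k)\to U(k-1)$ be the corresponding coordinate projection, and put $\partial=0$ on $U(j)$.

Let $k>j$. The kernel of $\partial$ is spanned by the $T_wu^a$ with $w\in S_k$ and $k\in w(\underline j)$. So $\partial$ is a map of $(H_{k-1},H_j)$-bimodules. On $U(k-1)$ we have
$$\partial u=1,\qquad\partial T_{k-1}u=q\,u\partial\quad(k\ge2).\tag{4.2}$$
The second identity holds on $uU(k-2)$ by (R3). Both of its sides kill $T_wu^{a-1}$ when $w\in S_{k-1}$ and $k-1\in w(\underline j)$, because $T_{k-1}T_w=T_{s_{k-1}w}$.

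Let $J_k=\sum_{i<k}q^{i-k}T_{(i,k)}$ be the Jucys–Murphy elements. They commute with one another, $J_k^*=J_k$, and $J_k$ commutes with $H_{k-1}$. From $qJ_k=T_{k-1}J_{k-1}T_{k-1}+T_{k-1}$ we get
$$J_kT_{k-1}=(q-1)J_k+T_{k-1}J_{k-1}+1.\tag{4.3}$$

**Lemma 4.1.** *For $k=j+a\ge1$ we have $\partial(\delta_j-J_k)=q^{a-1}d$ on $U(k)$.*

*Proof.* We use induction on $a$. Both sides vanish for $a=0$. Let $a\ge1$. Both sides are $H_{k-1}$-linear, and
$$U(k)=uU(k-1)+H_{k-1}T_{k-1}uU(k-1),$$
where the second term is absent if $k=1$. So it suffices to compare their composites with $u$ and with $T_{k-1}u$.

For $i\le j$, the map $\partial$ kills $T_{(i,k)}u^a$. For $j<i<k$, we have $T_{(i,k)}u^a=q^{2(k-i)-1}u^a$ by (2.1). Hence $\partial J_ku^a=[a-1]u^{a-1}$. Since $u^{a-1}$ generates $U(k-1)$ over $H_{k-1}$, this gives $\partial J_ku=[a-1]$. Therefore
$$\partial(\delta_j-J_k)u=\delta_j-[a-1]=q^{a-1}\delta_{k-1}=q^{a-1}du.$$

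Next, (4.3), (4.2), the inductive hypothesis and (R5) give
$$\begin{aligned}\partial(\delta_j-J_k)T_{k-1}u&=\partial T_{k-1}u\,(\delta_j-J_{k-1})-(q-1)[a-1]-1\\&=q\,u\partial(\delta_j-J_{k-1})-q^{a-1}\\&=q^{a-1}(ud-1)=q^{a-1}dT_{k-1}u.\qquad∎\end{aligned}$$

Define a linear map $\mathrm{pr}:H_k\to H_j$ as follows. For $(v,w)\in S_j\times S_a$ put $\mathrm{pr}(T_{(v,w)})=q^{\ell(w)}T_v$, and send all other standard basis elements to zero. Then $\partial^a(hu^a)=\mathrm{pr}(h)$, and $\mathrm{pr}$ commutes with $*$. Put
$$\Omega=q^{-\binom a2}\prod_{i=j+1}^k(\delta_j-J_i).$$

**Proposition 4.2.** *For every $h\in H_k$,*
$$d^a\,h\,u^a\equiv\mathrm{pr}(h\Omega)\pmod{\mathcal I_j}.$$

*Proof.* Iterating Lemma 4.1, and using the Hecke linearity of $\partial$, gives $d^a=\partial^a\Omega$ on $U(k)$. So $d^ahu^a\equiv\mathrm{pr}(\Omega h)$. Replace $h$ by $h^*$ and apply $*$. ∎

Since $\Omega$ is symmetric in $J_{j+1},\dots,J_k$, it commutes with $H_j\otimes H_a$. By (4.1), the rule $\Gamma(hu^a)=h\Omega u^a$ therefore defines an $(H_k,H_j)$-bimodule endomorphism of $U(k)$. Write $\Gamma(T_yu^a)=\sum_xT_xu^a\,\Gamma_{xy}$ with $\Gamma_{xy}\in H_j$.

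For $x,y\in\mathcal D_{k,j}$, let $\Theta_{xy}\in H_j$ be the class of $d^aT_x^*T_yu^a$ modulo $\mathcal I_j$.

**Lemma 4.3.** (a) *$\Theta_{xy}=q^{\ell(x)}\Gamma_{xy}$.*

(b) *Let $R$ be a field with $e>k$, and let $\lambda\vdash j$. Then $U(k)\otimes_{H_j}S^\lambda=\bigoplus S^\mu$, summed over the $\mu\vdash k$ such that $\mu/\lambda$ is a horizontal strip. On $S^\mu$, the map $\Gamma$ is a power of $q$ times the scalar*
$$\prod_{\square\in\mu/\lambda}\big(\delta-[j+c(\square)]\big).$$

*Proof.* (a) The standard trace on $H_k$ satisfies $\mathrm{tr}(T_v^*T_w)=q^{\ell(w)}$ for $v=w$, and $\mathrm{tr}(T_v^*T_w)=0$ otherwise. Let $x,z\in\mathcal D_{k,j}$ and $w\in S_j\times S_a$. The coefficient of $T_w$ in $T_x^*T_z$ is $q^{-\ell(w)}\mathrm{tr}(T_{xw}^*T_z)$. So $\mathrm{pr}(T_x^*T_z)$ equals $q^{\ell(x)}$ if $x=z$, and $0$ otherwise. By Proposition 4.2,
$$\Theta_{xy}=\partial^a(T_x^*T_y\Omega u^a)=\sum_z\mathrm{pr}(T_x^*T_z)\Gamma_{zy}=q^{\ell(x)}\Gamma_{xy}.$$

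(b) The decomposition is Pieri's rule applied to (4.1). The projection of $u^a\otimes S^\lambda$ to $S^\mu$ lies in the $\lambda$-isotypic part for $H_j$. That part is spanned by the seminormal vectors whose tableaux contain $j+1,\dots,k$ in the boxes of $\mu/\lambda$. On such a vector, $J_i$ acts by $[c(\square)]$, where $\square$ is the box containing $i$. So $\Omega$ acts on the whole isotypic part by
$$q^{-\binom a2}\prod_{\square\in\mu/\lambda}(\delta_j-[c(\square)]).$$
Since $u^a\otimes S^\lambda$ generates the induced module, $\Gamma$ acts on $S^\mu$ by this scalar. Finally $\delta_j-[c]=q^{-j}(\delta-[j+c])$. ∎

## 5. Proof of Theorem C

**(a)** We filter by the ideals $\mathcal I_j$, as in [X] for $q=1$. In (2.2), replace the $T_w$ by the Murphy basis elements $m^\lambda_{\mathfrak{st}}$. Declare $\lambda>\mu$ if $|\lambda|<|\mu|$, or if the sizes agree and $\lambda$ strictly dominates $\mu$.

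For any $f\in\mathcal C(k,l)$, Proposition 2.3 gives
$$fT_xu^{k-j}\equiv\sum_{x'}T_{x'}u^{l-j}h_{x'}\pmod{\mathcal I_j},$$
with $h_{x'}\in H_j$ depending only on $f$ and $x$. The cellularity of the Murphy basis now gives the cellular axioms for $\mathcal Q_r$, with the involution induced by $*$.

For $\lambda\vdash j$ the cell module is
$$\Delta(\lambda)=\bigoplus_{\pi\in\Pi_r}U(|\pi|)\otimes_{H_j}S^\lambda.$$
The summands are orthogonal, and on each of them the form is
$$\langle T_xu^a\otimes v,\ T_yu^a\otimes v'\rangle=\langle v,\Theta_{xy}v'\rangle_{S^\lambda}.\tag{5.1}$$
By Lemma 4.3(a), a summand with $|\pi|=k$ contributes $g_\lambda^{\binom kj}\det\Gamma$ to the Gram determinant, up to a power of $q$. Lemma 4.3(b) computes $\det\Gamma$ over the fraction field of $\mathbb A$. This proves the formula over $\mathbb A$, and hence over $R$.

We record which factors occur:
$$\text{as }\lambda,\mu,\square\text{ vary, }\ j+c(\square)\text{ takes exactly the values }0,1,\dots,2r-2.\tag{5.2}$$
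Indeed, a box of a horizontal strip over $\lambda$ lies in a row numbered at most $j+1$, so $c(\square)\ge-j$. Also $c(\square)\le r-1$ and $j\le r-1$. Conversely, all these values occur for $\mu=(r)$ and $\lambda=(j)$ with $0\le j<r$.

**(b)** Let $I_j\subseteq\mathcal Q_r$ be the ideal of matrices with entries in $\mathcal I_j$. By Proposition 2.3, $I_{j+1}/I_j$ is $\mathrm{Mat}_{N_j}(H_j)$ with the product $A\circ B=A\Theta^{(j)}B$. Here $\Theta^{(j)}$ is block diagonal, with one block $(\Theta_{xy})$ for each $\pi$ with $|\pi|\ge j$.

Regard $\Theta^{(j)}$ as an $R$-linear operator on $H_j^{N_j}$. Lemma 4.3 computes its determinant, again by passing to the fraction field of $\mathbb A$. By (5.2), the product of these determinants over all $j$ is a power of $q$ times positive powers of $\delta-[0],\dots,\delta-[2r-2]$.

Suppose these factors are units. Then each $\Theta^{(j)}$ is invertible over $H_j$. So $A\mapsto A\Theta^{(j)}$ identifies $I_{j+1}/I_j$ with the unital algebra $\mathrm{Mat}_{N_j}(H_j)$. An ideal with its own identity element is a direct factor. Hence
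$$\mathcal Q_r/I_j\cong\mathrm{Mat}_{N_j}(H_j)\times\mathcal Q_r/I_{j+1}$$
for every $j$, which gives the decomposition.

Suppose some factor is not a unit, and pass to a residue field in which it vanishes. Then some $\Theta^{(j)}$ is singular on $H_j^{N_j}$. Taking a composition series of $H_j$, we see that it is singular on $D^{N_j}$ for some simple $H_j$-module $D$. By (5.1), $\dim L(\lambda)$ is the rank of $\Theta^{(j)}$ on $(D^\lambda)^{N_j}$, where $D^\lambda$ is $S^\lambda$ modulo the radical of its form. So the sum of the dimensions of the simple modules is strictly smaller for $\mathcal Q_r$ than for $\prod_j\mathrm{Mat}_{N_j}(H_j)$. The two algebras are not isomorphic.

**(c)** Over a field, a cellular algebra is semisimple exactly when all its Gram determinants are nonzero [GL, Theorem 3.8]. The $g_\lambda$ with $|\lambda|\le r$ are all nonzero exactly when $[r]!\ne0$. So (a) and (5.2) give the criterion over a field. Passing to residue fields gives necessity over $R$.

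If $[r]!$ is a unit, the seminormal form gives $H_j\cong\prod_{\lambda\vdash j}\mathrm{Mat}_{f^\lambda}(R)$ for $j\le r$. Sufficiency now follows from (b), with matrix sizes $N_{|\lambda|}f^\lambda$.

**(d)** Let $j\ge1$. A summand of $\Delta(\lambda)$ with $|\pi|=j$ carries the form of $S^\lambda$. By (5.1), the form on $\Delta(\lambda)$ is therefore nonzero exactly when the form on $S^\lambda$ is, that is, when $\lambda$ is $e$-restricted.

For $\lambda=\varnothing$, the form is diagonal with entries $\delta_0\cdots\delta_{|\pi|-1}$. It is nonzero exactly when $\delta\ne0$.

This classifies the simple modules [GL, Theorem 3.4]. A cellular algebra is quasi-hereditary exactly when none of its forms is zero [KX]. All partitions of size at most $r$ are $e$-restricted exactly when $e>r$. ∎

For example, with $r=3$ and $\lambda=(1)$, the Gram determinant is $\delta^5(\delta-[2])^6(\delta-[3])$ up to a power of $q$.

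## 6. Proof of Theorem A

Let $\mathrm{Fl}_k$ be the set of flags $V_1\subset\dots\subset V_k$ in $\mathbb F_q^n$ with $\dim V_i=i$. The next lemma is essentially in [TD]. Taking ranks in it recovers the dimension formula of [HT].

**Lemma 6.1.** *If $q$ is a prime power invertible in $R$, then $\mathcal{IR}^r\cong\bigoplus_\pi R[\mathrm{Fl}_{|\pi|}]$ and $\operatorname{End}_G(\mathcal{IR}^r)\cong Q_r(n,q)$.*

*Proof.* For a line $L$, let $U_L$ be the unipotent radical of its stabilizer. One round of restriction and induction sends $R[\mathrm{Fl}_k]$ to the permutation module on pairs consisting of a line $L$ and a $U_L$-orbit on $\mathrm{Fl}_k$.

The group $U_L$ fixes each subspace containing $L$, and is transitive on the complements to $L$ in that subspace. So these pairs correspond to the chains $L\subseteq L+V_1\subseteq\dots\subseteq L+V_k$. Either such a chain is strictly increasing, or exactly one of its $k$ inclusions is an equality. Thus one round produces $R[\mathrm{Fl}_{k+1}]\oplus R[\mathrm{Fl}_k]^{\oplus k}$, which is the Stirling recursion.

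The orbit bases of the spaces $\operatorname{Hom}_G(R[\mathrm{Fl}_k],R[\mathrm{Fl}_l])$ compose with the same structure constants as the $\phi_\sigma$ [DJ, §2]. This gives the second claim. ∎

**(1) implies (3).** Let $n\ge2r$. Condition (1) says that $\delta_0,\dots,\delta_{2r-2}$ are units for $\delta=[n]$. In each residue field, $2r-1$ consecutive $q$-integers are then nonzero, so $e>r$. Hence $[r]!$ is a unit. Theorems B(c) and C(c) show that $Q_r(n,q)$ is a product of matrix algebras.

Let $n<2r$. Then (1) says that $[n]!$ is a unit. The seminormal form for the chain $W_n\subseteq\dots\subseteq W_0$ identifies $H_n$ with a product of matrix algebras. Each $\mathbf x_k/[n-k]!$ becomes a sum of diagonal matrix units. So again $Q_r(n,q)$ is a product of matrix algebras.

In both cases the sizes do not depend on $R$ or $q$. Taking $R=\mathbb C$ and $q=1$ identifies them with the nonzero $m_r^\nu$.

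**The other implications.** Clearly (3) implies (2). The algebra $Q_r(n,q)$ commutes with base change, so (2) implies semisimplicity over every residue field. It remains to show that semisimplicity over a field implies (1).

For $n\ge2r$ this follows from Theorems B(c) and C(c). For $n=1$ it is trivial. Let $2\le n<2r$, and put $r'=\lfloor n/2\rfloor$. Since $S(r',k)\le S(r,k)$, the algebra $Q_{r'}(n,q)$ is an idempotent corner of $Q_r(n,q)$, and so it is semisimple. Hence $[m]\ne0$ for $3\le m\le n$, and also for $m=2$ if $n$ is even. If $n\ge4$, then $[2]\ne0$ because $[2]$ divides $[4]$. If $n=3$, then $r\ge2$ and $\operatorname{End}(M_2)=H_3$ is a corner, so again $[2]\neq0$.

**Complete reducibility.** Let $R$ be a field and $M=\mathcal{IR}^r$. If $M$ is semisimple, then so is its endomorphism algebra.

For the converse, let $N^\circ$ denote the dual of a $G$-module $N$, twisted by inverse transpose. Every matrix is conjugate to its transpose, so $D^\circ\cong D$ for simple $D$, by the Brauer–Nesbitt theorem. When $q$ is invertible, Harish-Chandra induction from a given Levi subgroup does not depend on the parabolic subgroup [DD, HL]. Applying this to opposite parabolics gives $R[\mathrm{Fl}_k]^\circ\cong R[\mathrm{Fl}_k]$. Hence $M^\circ\cong M$.

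So every simple submodule $D$ of $M$ is also a quotient of $M$, and is therefore the image of an endomorphism $f$. If $\operatorname{End}_G(M)$ is semisimple, then $f=fgf$ for some $g$. The idempotent $fg$ then splits off $D$. Thus no simple submodule lies in $\operatorname{rad}M$, and $\operatorname{rad}M=0$. ∎

## 7. Proof of Theorem D

It is convenient to include the object $0$. Put $A=\bigoplus_{0\le k,l\le r}\mathcal C(k,l)$. The proof of Theorem C(a) applies to $A$, and gives cell modules $\Delta(\lambda)=\bigoplus_{k\le r}U(k)\otimes_{H_j}S^\lambda$. Since $e>r$, all their forms are nonzero. So each $\Delta(\lambda)$ has a simple head $L(\lambda)$, which is absolutely simple and self-dual.

The exact functor $N\mapsto\bigoplus_\pi1_{|\pi|}N$ carries these cell modules and their forms to those of $\mathcal Q_r$. So it suffices to find the radicals for $A$.

**Step 1: the radicals.** For an $A$-module $N$, let $\operatorname{ch}N$ be the formal sum of the labels of the Specht constituents of all the $H_k$-modules $1_kN$. By Lemma 4.3 and (5.1),
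$$\operatorname{ch}L(\lambda)=\sum\{\mu:\ |\mu|\le r,\ \mu/\lambda\text{ is a horizontal strip with no }\lambda\text{-critical box}\}.\tag{7.1}$$
This is $\lambda$ plus partitions of larger size. So $\operatorname{ch}N$ determines the composition factors of $N$.

Let $\lambda\vdash j$. The only boxes that can occur in a horizontal strip $\mu/\lambda$ with $|\mu|\le r$ are among the boxes $(\lambda'_y+1,y)$ with $1\le y\le\lambda_1+r-j$. Call these the *candidates* for $\lambda$. Their contents are distinct and lie between $-\lambda_1'$ and $\lambda_1+r-j-1$. Since $\lambda_1+\lambda'_1\le j+1$, any two of these contents differ by at most $r<e$. So at most one candidate is critical. In particular $\lambda^+$ is unique if it exists.

If some such strip contains a critical box, then extending its row of $\lambda$ as far as that box produces $\lambda^+$. So the radical is zero when $\lambda^+$ does not exist.

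Suppose $\lambda^+$ exists, with last added box $(x,y)$. The character of the radical is the sum of those $\mu\supseteq\lambda^+$, with $|\mu|\le r$, for which $\mu/\lambda$ is a horizontal strip. Equivalently, $\mu/\lambda^+$ is a horizontal strip avoiding the box $(x+1,\lambda_x+1)$. This box is a candidate for $\lambda^+$. It is $\lambda^+$-critical, because
$$|\lambda^+|+\lambda_x-x=j+y-x.$$
So it is the only critical candidate for $\lambda^+$. By (7.1), the radical is $L(\lambda^+)$.

The critical candidate of $\lambda^+$ determines $x$ and $\lambda_x$, so $\lambda\mapsto\lambda^+$ is injective. The partitions therefore fall into disjoint maximal chains $\lambda^1,\dots,\lambda^s$ with $\lambda^{i+1}=(\lambda^i)^+$. By (5.2), these chains and the characters (7.1) depend only on $Z$.

**Step 2: the basic algebra.** Let $\mathcal O=K[[z]]$, and let $\tilde A$ be the algebra $A$ defined over $\mathcal O$ with parameter $\delta+z$. Its Gram determinants are nonzero, so it becomes split semisimple over $K((z))$.

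Choose orthogonal primitive idempotents $\varepsilon_\lambda\in\tilde A$ with $\varepsilon_\lambda L(\lambda)\ne0$. Then $\varepsilon_\mu\tilde\Delta(\lambda)$ has rank one if $\mu\in\{\lambda,\lambda^+\}$, and is zero otherwise. Hence $\varepsilon_\lambda\tilde A\varepsilon_\mu=0$ unless $\lambda$ and $\mu$ are equal or adjacent in a chain.

Fix a chain and index everything by $i=1,\dots,s$. For $i<s$ we have
$$\varepsilon_{i+1}\tilde A\varepsilon_i=\mathcal O\alpha_i,\qquad\varepsilon_i\tilde A\varepsilon_{i+1}=\mathcal O\beta_i,$$
where $\alpha_i$ and $\beta_i$ kill every cell module except $\tilde\Delta_i$.

Let $\psi:\tilde\Delta_i\to\tilde\Delta_i^*$ be the module map given by the form. The Pieri decomposition over $K$ extends to $\mathcal O$ and diagonalizes $\Gamma$. Each strip has at most one critical box, so each eigenvalue has $z$-adic valuation at most one. Hence $z$ kills $\operatorname{coker}\psi$, and Step 1 gives $\operatorname{coker}\psi\cong L_{i+1}$. Thus
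$$\psi(\varepsilon_i\tilde\Delta_i)=\varepsilon_i\tilde\Delta_i^*,\qquad\psi(\varepsilon_{i+1}\tilde\Delta_i)=z\,\varepsilon_{i+1}\tilde\Delta_i^*.$$

The module $\Delta_i$ is uniserial of length two with head $L_i$. Its dual therefore has head $L_{i+1}$. By Nakayama's lemma, the maps
$$\alpha_i:\varepsilon_i\tilde\Delta_i\to\varepsilon_{i+1}\tilde\Delta_i,\qquad\beta_i:\varepsilon_{i+1}\tilde\Delta_i^*\to\varepsilon_i\tilde\Delta_i^*$$
are onto. Since $\psi\beta_i\alpha_i=\beta_i\psi\alpha_i$, the element $\beta_i\alpha_i$ acts on $\varepsilon_i\tilde\Delta_i$ as $z$ times a unit. Rescale $\beta_i$ so that it acts as $z$. Then $\alpha_i\beta_i$ acts on $\varepsilon_{i+1}\tilde\Delta_i$ as $z$ too.

We have $\varepsilon_1\tilde A\varepsilon_1=\mathcal O\varepsilon_1$. For $i>1$, the actions on $\varepsilon_i\tilde\Delta_{i-1}$ and $\varepsilon_i\tilde\Delta_i$ embed $\varepsilon_i\tilde A\varepsilon_i$ in $\mathcal O\times\mathcal O$. The image is proper, since it is a local ring. It contains $\varepsilon_i=(1,1)$ and $\alpha_{i-1}\beta_{i-1}=(z,0)$, which span a submodule of colength one. So these two elements form a basis. For $1<i<s$ we also have $\beta_i\alpha_i=(0,z)$.

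Now reduce modulo $z$. The basic algebra of the chain has basis $\varepsilon_i,\alpha_i,\beta_i,\alpha_i\beta_i$. Its multiplication is determined by
$$\alpha_{i+1}\alpha_i=\beta_i\beta_{i+1}=0,\qquad\beta_1\alpha_1=0,\qquad\beta_i\alpha_i=-\alpha_{i-1}\beta_{i-1}\quad(1<i<s).$$
So the basic algebra of $A$, together with the labelling of its simple modules, depends only on $Z$.

**Step 3: the isomorphism class.** We have
$$\mathcal Q_r\cong\operatorname{End}_A\Big(\bigoplus_k(A1_k)^{\oplus S(r,k)}\Big)^{\mathrm{op}}.$$
The projective cover of $L(\lambda)$ occurs in $A1_k$ with multiplicity $\dim1_kL(\lambda)$. By (7.1), this also depends only on $Z$. So $Z$ determines $\mathcal Q_r$ up to isomorphism.

Finally, suppose $\operatorname{char}K=0$ and $q$ is not a root of unity. The parameters $(q,[m])$ and $(1,m)$ both have $e=\infty$, and they give the same set $Z$. Hence $\mathcal Q_r(q,[m])\cong\mathcal Q_r(1,m)\cong P_r(m)$, by Theorem B(b). ∎
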